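\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\PPn}{{\PP^n}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ep}{\varepsilon}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Koszul Relations And The Moduli Of Weighted Tango Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cascini's theorem that the stable weighted Tango bundles on $\PPn$, $n\ge 3$, form a smooth open subset of their moduli space. The Koszul relations put all these bundles in one family over an open subset of a vector space, and this family contains every first order deformation of its members.
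\end{abstract}

\maketitle

Few indecomposable vector bundles of rank less than $n$ are known on the complex projective space $\PPn$. Tango \cite{Tan} found examples of rank $n-1$ for every $n\ge 3$, and Cascini \cite{Cas} obtained weighted versions of them by means of Horrocks' generalized pull-back \cite{Hor, AO}.

To define them, fix integers $n\ge 3$ and $\alpha,\gamma$ with $\gamma>n\alpha\ge 0$, and put
$$\cU=\cO(\alpha)\oplus\cO(-\alpha),\qquad \cB=S^n\cU,\qquad \cV=S^{2(n-1)}\cU .$$
A {\it weighted Tango bundle of weights $\alpha$ and $\gamma$} is any bundle $F$ on $\PPn$ for which there are exact sequences of vector bundles
\begin{gather}
0\rightarrow \cO(-\gamma)\xrightarrow{\ f\ } \cB\rightarrow Q\rightarrow 0,\label{euler}\\
0\rightarrow Q(-\gamma)\rightarrow \cV\rightarrow F(\gamma)\rightarrow 0.\label{tango}
\end{gather}
It has rank $n-1$ and trivial determinant. Our purpose is to give a simpler proof of the main theorem of \cite{Cas}:

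\begin{thm}[Cascini]\label{main}
Let $F^o$ be a stable weighted Tango bundle of weights $\alpha$ and $\gamma$, with Chern classes $0,c_2,\dots,c_{n-1}$. In the moduli scheme $\cM=\cM_{\PPn}(0,c_2,\dots,c_{n-1})$, the stable weighted Tango bundles of these weights form a smooth Zariski open neighborhood of $[F^o]$.
\end{thm}

The proof in \cite{Cas} first determines the deformations of $Q$, following Ancona and Ottaviani, and recovers $Q$ from $F$ by the theory of minimal resolutions \cite{BS}. It then studies the fibers of two maps from a subvariety of a Quot scheme to the Kuranishi spaces of $Q$ and $F$, and matches the resulting lower bound for the dimension with an upper bound for $h^1(\End F)$. Bahtiti \cite{Bah} later extended the result to a larger set of weights.

None of those steps is needed here. We write down one family with smooth base and check that its Kodaira--Spencer map is onto, by lifting (\ref{euler}) and (\ref{tango}) to first order. For $n\ge 4$ the only cohomological input is that the twists of $\cO$, $Q$ and $F$ have no $\HH^1$. For $n=3$ this fails for $F$, and we add a short direct argument. The proof in \cite{Cas} also needs a supplement in that case (see the remark after lemma \ref{sections}).

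The ingredients have precedents. Proving unobstructedness by lifting a resolution with free parameters is a classical method (cf.\ \cite{Ell} and \cite[Lemma 2.7]{Kle}). Our parameters are the weighted form of the usual description of a Tango bundle by a quotient of $\wedge^2\CC^{n+1}$ \cite{JSW}. On $\PP^3$ the bundles turn out to be generalized null correlation bundles, which were studied by Rao \cite{Rao} and Ein \cite{Ein}; Ein proved that these fill open subsets of components of the moduli space (see also \cite{KTT}). We do not use the results of these papers.

\section{\bf Introduction.}

Let $R=\CC[x_0,\dots,x_n]$ and $\mm=(x_0,\dots,x_n)$. For a bundle $E$ on $\PPn$, let $\HH^i_*(E)$ be the graded $R$-module $\bigoplus_k\HH^i(E(k))$. We call $E$ {\it split} if it is a sum of line bundles, as $\cB$ and $\cV$ are; then $\HH^i_*(E)=0$ for $0<i<n$. We shall use three standard facts.

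\medskip

{\bf (A) Koszul relations} \cite[Ch.~17--18]{Eis}. Forms $f_0,\dots,f_n\in R$ of positive degrees with no common zero on $\PPn$ are a regular sequence. Hence the module of relations $\{(a_0,\dots,a_n)\mid\sum a_if_i=0\}$ is minimally generated by the Koszul relations $f_ie_j-f_je_i$, $i<j$. In particular, the entries of any relation lie in the ideal $(f_0,\dots,f_n)$. This applies to the components of the map $f$ in (\ref{euler}), whose degrees are $\gamma+(n-2i)\alpha>0$.

\medskip

{\bf (B) First order deformations} \cite[\S 2]{Har}. Let $\ep^2=0$. A first order deformation of $E$ is a bundle $\widetilde E$ on $\PPn\times\Spec\CC[\ep]$ with an identification $\widetilde E/\ep\widetilde E=E$. The trivial one is denoted by $E[\ep]$. These deformations are classified by the class $\xi\in\HH^1(\End E)$ of the extension
$$0\rightarrow E\xrightarrow{\ \ep\ }\widetilde E\rightarrow E\rightarrow 0 .$$
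By the cohomology sequence, $s\in\HH^0_*(E)$ lifts to $\widetilde E$ if and only if $\xi\cdot s=0$ in $\HH^1_*(E)$.

\medskip

{\bf (C) Moduli} (\cite{Mar}, \cite[\S\S 2.3, 4.3, 4.5]{HL}). Stability is a Zariski open condition in a family of bundles. A family of stable bundles with base $T$ and the given Chern classes defines a morphism $T\to\cM$. The Zariski tangent space of $\cM$ at a stable bundle $F$ is $\HH^1(\End F)$. The differential of $T\to\cM$ is the Kodaira--Spencer map, which sends a tangent vector $\Spec\CC[\ep]\to T$ to the class of the induced first order deformation.

\section{\bf A Family Of Weighted Tango Bundles.}

For $f\in\HH^0(\cB(\gamma))$, consider the map
$$\kappa_f:\cB(-\gamma)\rightarrow\wedge^2\cB,\qquad b\mapsto f\wedge b .$$
It has rank $n$ where $f\neq 0$, and it vanishes elsewhere. If $f$ has no zeros and $Q$ is its cokernel, then $\kappa_f$ gives an exact sequence
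\begin{equation}\label{koszul}
0\rightarrow Q(-\gamma)\rightarrow\wedge^2\cB\rightarrow\wedge^2Q\rightarrow 0 .
\end{equation}
For such an $f$ and any morphism $\sigma:\cB(-\gamma)\to\cV$, we have
\begin{equation}\label{factor}
\sigma f=0\quad\Longrightarrow\quad \sigma=\omega\kappa_f\ \text{ for some }\omega\in\Hom(\wedge^2\cB,\cV).
\end{equation}
This is (A): the rows of $\sigma$ are relations among the $f_i$, and the rows of $\kappa_f$ are the Koszul relations.

Accordingly, let
$$T\subseteq \HH^0(\cB(\gamma))\oplus\Hom(\wedge^2\cB,\cV)$$
be the set of pairs $(f,\omega)$ such that $\omega\kappa_f$ has rank $n$ at every point of $\PPn$. It is Zariski open, because the rank never exceeds $n$ and $\PPn$ is proper. On the smooth variety $\PPn\times T$, the universal map $\omega\kappa_f$ has constant rank. Its cokernel is therefore a vector bundle, which we write as $\cF(\gamma)$.

\begin{prop}\label{family}
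The members of the family $\cF$ are exactly the weighted Tango bundles of weights $\alpha$ and $\gamma$.
\end{prop}

\begin{proof}
If $(f,\omega)\in T$, then $f$ has no zeros and $\omega\kappa_f$ embeds $Q(-\gamma)$ as a subbundle of $\cV$. This gives (\ref{euler}) and (\ref{tango}). Conversely, given these sequences, apply (\ref{factor}) to the composition $\cB(-\gamma)\to Q(-\gamma)\to\cV$.
\end{proof}

\section{\bf Small deformations of $F$.}

Fix a point $(f,\omega)\in T$, and let $Q$ and $F$ be the corresponding bundles. The theorem will follow from:

\begin{prop}\label{ks}
The Kodaira--Spencer map of $\cF$ at $(f,\omega)$ is onto $\HH^1(\End F)$.
\end{prop}

We first check that the sections of the twists of $F$ lift to every first order deformation.

\begin{lemma}\label{sections}
We have $\xi\cdot s=0$ for all $\xi\in\HH^1(\End F)$ and $s\in\HH^0_*(F)$.
\end{lemma}

\begin{proof}
By (\ref{tango}), $\HH^1_*(F(\gamma))\simeq\HH^2_*(Q(-\gamma))$. If $n\ge 4$, this module is zero by (\ref{euler}), and we are done.

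Let $n=3$ and $I=(f_0,\dots,f_3)$. Then $F\simeq F^*$ and $\wedge^2Q\simeq Q^*(\gamma)$, and the dual of (\ref{euler}) gives
\begin{equation}\label{dual}
\HH^1_*(Q^*)=(R/I)(\gamma),\qquad \HH^2_*(Q^*)=0 .
\end{equation}
We shall write $F$ as a quotient of $Q^*$ and compute $\xi\cdot s$ there.

\smallskip

{\it Step 1: $F$ is a quotient of $Q^*$.} By (\ref{koszul}) and (\ref{dual}), the module
$$\HH^1_*(F(\gamma))\simeq\HH^2_*(Q(-\gamma))\simeq\HH^1_*(\wedge^2Q)$$
is cyclic. Hence so is $\HH^1_*(F^*(-\gamma))$, which by the dual of (\ref{tango}) is the cokernel of the composition
$$\HH^0_*(\cV^*)\xrightarrow{\ \omega^*\ }\HH^0_*(\wedge^2\cB^*)\longrightarrow\HH^0_*(Q^*(\gamma)).$$
The last term is the module of relations among the $f_i$, so by (A) the second arrow is an isomorphism modulo $\mm$. Therefore the $5\times 6$ matrix $\omega$ has rank $5$ modulo $\mm$. Its maximal minors are homogeneous, so one of them is a nonzero constant, and $\omega$ is surjective. Dividing its source and target by $Q(-\gamma)$ gives a surjection $\wedge^2Q\to F(\gamma)$. After twisting and comparing determinants, we get
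\begin{equation}\label{monad}
0\rightarrow\cO(-\gamma)\xrightarrow{\ g\ }Q^*\xrightarrow{\ u\ }F\rightarrow 0 .
\end{equation}

{\it Step 2: $u^*$ maps $\HH^0_*(F^*)$ into $I\cdot\HH^0_*(Q)$.} Let $g_0,\dots,g_3$ be the components of $g$ in $\cB^*\supset Q^*$. They have positive degrees and no common zero, and $\sum g_if_i=0$. By (\ref{euler}), an element of the image of $u^*$ lifts to some $(t_0,\dots,t_3)\in\HH^0_*(\cB)$, and $\sum t_ig_i=0$ because $ug=0$. Applying (A) twice, we find $t_i\in(g_0,\dots,g_3)\subseteq I$.

\smallskip

{\it Step 3.} Since $\End F\simeq F\otimes F=S^2F\oplus\cO$, we may view $\xi$ in $\HH^1(S^2F)$ and $s$ in $\HH^0_*(F^*)$, the product being contraction. From (\ref{monad}) we obtain
$$0\rightarrow Q^*(-\gamma)\rightarrow S^2Q^*\xrightarrow{\ S^2u\ }S^2F\rightarrow 0,$$
so by (\ref{dual}) the class $\xi$ is the image of some $\eta\in\HH^1(S^2Q^*)$. Then $\xi\cdot s=u(\eta\cdot u^*s)$. By step 2, $\eta\cdot u^*s$ lies in $I\cdot\HH^1_*(Q^*)$, which is zero by (\ref{dual}).
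\end{proof}

\begin{remark}
The proof of \cite[Proposition 4.1]{Cas} uses the vanishing of $\HH^2(Q(-\gamma)\otimes\cV)$. This holds for $n\ge 4$ but can fail for $n=3$: if $\alpha=0$ and $\gamma=2$, then $\HH^2(Q(-2))\simeq\HH^3(\cO(-4))\neq 0$. Steps 1--3 serve only to include $n=3$. The sequence (\ref{monad}) exhibits $F$ as a generalized null correlation bundle.
\end{remark}

\begin{proof}[Proof of proposition \ref{ks}]
Let $\widetilde F$ be a first order deformation of $F$. Since $\cV$ is split, the map $\cV\to F(\gamma)$ is a list of sections of twists of $F$. By lemma \ref{sections} and (B), it lifts to a map $\cV[\ep]\to\widetilde F(\gamma)$, which is onto by Nakayama's lemma. A surjection of bundles splits locally, so the kernel is a first order deformation $\widetilde Q(-\gamma)$ of $Q(-\gamma)$.

As $n\ge 3$, (\ref{euler}) gives $\HH^1_*(Q)=0$. So, in the same way, $\cB\to Q$ lifts to a surjection $\cB[\ep]\to\widetilde Q$. Its kernel is a first order deformation of $\cO(-\gamma)$, which is trivial because $\HH^1(\cO)=0$. We thus have an exact sequence
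$$0\rightarrow\cO(-2\gamma)[\ep]\xrightarrow{\ \tilde f\ }\cB(-\gamma)[\ep]\xrightarrow{\ \tilde\sigma\ }\cV[\ep]\rightarrow\widetilde F(\gamma)\rightarrow 0,$$
where $\tilde f=f+\ep f'$ and $\tilde\sigma\equiv\omega\kappa_f$ modulo $\ep$.

Write $\tilde\sigma=\omega\kappa_{\tilde f}+\ep\tau$, with $\tau:\cB(-\gamma)\to\cV$. Both $\tilde\sigma$ and $\kappa_{\tilde f}$ kill $\tilde f$, so $\tau f=0$. By (\ref{factor}), $\tau=\omega'\kappa_f$ for some $\omega'$, and therefore
$$\tilde\sigma=(\omega+\ep\omega')\,\kappa_{f+\ep f'} .$$
Since $T$ is open in a vector space, $(f',\omega')$ is a tangent vector to $T$ at $(f,\omega)$. Cokernels commute with base change, so the deformation induced by this vector is $\widetilde F$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $T^s\subseteq T$ be the open set where $\cF$ is stable, and let $\mu:T^s\to\cM$ be the morphism given by (C). By proposition \ref{family}, its image is the set of stable weighted Tango bundles of weights $\alpha$ and $\gamma$.

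Take $p\in T^s$, with $\mu(p)=[F]$. Embed the analytic germ $(\cM,[F])$ in its Zariski tangent space $\HH^1(\End F)$. By proposition \ref{ks}, the composition
$$(T^s,p)\longrightarrow(\cM,[F])\hookrightarrow(\HH^1(\End F),0)$$
is a submersion of complex manifolds. Every function in the ideal of $\cM$ pulls back to zero under this submersion, and so is zero. Hence the germ of $\cM$ is that of the whole tangent space, that is, $\cM$ is smooth at $[F]$.

Thus $\mu$ maps $T^s$ to the smooth locus of $\cM$, with surjective differential at every point. It is therefore a smooth morphism, and its image is Zariski open.
\end{proof}

\begin{remark}
Stability was used only to have a moduli space. Any bundle $F$ has a Kuranishi family \cite{FK}: its base has Zariski tangent space $\HH^1(\End F)$, and every deformation of $F$ is locally pulled back from it. Put this base in place of $(\cM,[F])$ in the last proof. It follows that the Kuranishi space of any weighted Tango bundle is smooth, and that all its small deformations are weighted Tango bundles of the same weights. This is \cite[Proposition 4.1]{Cas}.
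\end{remark}

\end{document}
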